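\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\q{\hfill\rule{1ex}{1ex}\medskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathrm d}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{Asymptotically Tight Bounds for a Steinberg-type Problem\\ on Circular Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a prime $p\ge 5$, let $f(p)$ be the least integer for which excluding the cycle lengths $p+1,\ldots,f(p)$ forces a planar graph of girth $p$ to have a homomorphism to the cycle $C_p$. Hu and Li proved that $p^2-\frac52p+\frac32\le f(p)\le 2p^2+2p-5$, and they conjectured that $f(p)\le p^2-2p$. In this paper both bounds are improved for every prime $p\ge5$:
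$$p^2-p-1\le f(p)\le \min\Big\{\frac32(p^2+p),\ p^2+15p^{3/2}\Big\}.$$
Hence $f(p)=(1+o(1))p^2$, and the conjecture of Hu and Li fails for every such $p$. The upper bound rests on an orientation theorem: in a multigraph with at most $p$ vertices and $p$ edge-disjoint spanning trees, with arbitrary nonzero edge weights in $\Z_p$, every zero-sum boundary is realized by an orientation.
\end{abstract}

\section{Introduction}
For an odd integer $k\ge3$, a {\em $C_k$-coloring} of a graph $G$ is a mapping $c:V(G)\to\Z_k$ with $c(u)-c(v)=\pm1$ for each edge $uv$, that is, a homomorphism from $G$ to the cycle $C_k$. Multiplying all colors by $\frac{k-1}{2}$ turns it into a circular $(k,\frac{k-1}{2})$-coloring in the sense of Vince \cite{Vince}. Much of the work on these colorings of planar graphs is directed at the following dual form of the planar case of Jaeger's circular flow conjecture \cite{Jaeger}.

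\begin{conjecture}\label{CONJ:J}
For odd $k\ge3$, planar graphs of girth at least $2k-2$ are $C_k$-colorable.
\end{conjecture}

For $k=3$ this is Gr\"otzsch's theorem. In general, girth $3k-3$ is enough by a flow theorem of Lov\'asz, Thomassen, Wu and Zhang \cite{LTWZ}. A recent theorem of Jafari \cite{Jafari} lowers this to $2k$, and Naserasr \cite{Naserasr} built on it to show that odd girth $2k+1$ is enough.

Steinberg's Conjecture, on $3$-coloring planar graphs with no $4$-cycles or $5$-cycles, leads to a different kind of hypothesis: cycles of length $k$ are allowed, but the next few lengths are not. Hu and Li \cite{HL} raised the general problem.

\begin{question}[\cite{HL}]
Find the least integer $f(k)$, if there is one, for which all planar graphs of girth $k$ having no cycle length in $\{k+1,\ldots,f(k)\}$ are $C_k$-colorable.
\end{question}

Borodin, Glebov, Raspaud and Salavatipour \cite{BGRS} proved that $f(3)\le7$, and the counterexample to Steinberg's Conjecture by Cohen-Addad, Hebdige, Kr\'al', Li and Salgado \cite{CHKLS} gives $f(3)\ge6$. Hu and Li \cite{HL} showed that $f(k)$ exists precisely for odd primes $k$, and that
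\begin{equation}\label{EQ:HL}
p^2-\frac52p+\frac32\le f(p)\le 2p^2+2p-5
\end{equation}
for primes $p\ge5$. We know of no later improvement of either bound. They also made the following conjecture, and observed that it implies Conjecture \ref{CONJ:J} for $k=p$.

\begin{conjecture}[\cite{HL}]\label{CONJ:HL}
If $p\ge5$ is a prime, then $f(p)\le p^2-2p$.
\end{conjecture}

Our first main result removes the factor of two between the bounds in (\ref{EQ:HL}) and disproves Conjecture \ref{CONJ:HL} for every $p$.

\begin{theorem}\label{THM:main}
Let $p\ge5$ be a prime. Then
$$p^2-p-1\le f(p)\le \min\Big\{\frac32(p^2+p),\ p^2+15p^{3/2}\Big\}.$$
In particular, $f(p)=(1+o(1))p^2$.
\end{theorem}

Both inequalities are strictly stronger than those in (\ref{EQ:HL}) for all $p\ge5$.

\medskip
The results of Jafari and Naserasr do not apply to this problem. A $p$-cycle lying between two long faces acts in the dual as a single edge, but its weight can be any nonzero residue modulo $p$. This leads to the weighted orientations of Esperet, de Joannis de Verclos, Le and Thomass\'e \cite{EJLT}, which were studied on surfaces by Liu, Li, Li and Lai \cite{LLLL}. Call a loopless multigraph $H$ {\em weighted $\Z_p$-connected} if, for all $w:E(H)\to\Z_p\setminus\{0\}$ and all $\beta:V(H)\to\Z_p$ with $\sum_v\beta(v)=0$, some orientation of $H$ satisfies
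$$\sum_{e\text{ leaves }v}w(e)-\sum_{e\text{ enters }v}w(e)=\beta(v)\quad\text{for each }v\in V(H).$$
An edge-connectivity quadratic in $p$ guarantees this property \cite{EJLT}. A conjecture of Alon, Linial and Meshulam \cite{ALM} on additive bases predicts that $p$ edge-disjoint spanning trees are enough. Jafari \cite{Jafari} proved this for constant $w$, and Yu \cite{Yu} proved the additive basis statement for $p=3$ with four bases instead of three. Our second main result confirms the prediction for arbitrary weights when the multigraph is small.

\begin{theorem}\label{THM:orient}
Let $p$ be an odd prime. A loopless multigraph with at most $p$ vertices and with $p$ edge-disjoint spanning trees is weighted $\Z_p$-connected.
\end{theorem}

The proof is elementary, but its main idea comes from algebraic geometry. It is an explicit version of the gluing of Frobenius lifts due to Deligne and Illusie \cite{DI}, used in the spirit of Hara's work \cite{Hara} on Frobenius maps and singularities. The restriction on the number of vertices is the source of the term $p^{3/2}$ in Theorem \ref{THM:main}.

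Section \ref{sect2} contains the basic lemmas and the construction for the lower bound. We prove Theorem \ref{THM:orient} in Section \ref{sect3} and finish the proof of Theorem \ref{THM:main} in Section \ref{sect4}. Two open questions are stated in Section \ref{sect5}.

\section{Preliminaries}\label{sect2}
Graphs are finite and simple, while multigraphs may have parallel edges but no loops. The length of a path $P$ is $|P|$, and $d_G(u,v)$ is the distance between $u$ and $v$ in $G$. Outside Section \ref{sect3}, $p\ge5$ is a prime and $h=\frac{p-1}{2}$.

A sum of $p$ terms from $\{1,-1\}$ is divisible by $p$ only if all the terms are equal. So in a $C_p$-coloring of a $p$-cycle, the color changes by the same amount $\pm1$ at every step around the cycle. In particular all $p$ colors appear, and any two such colorings differ by an automorphism of $C_p$.

An {\em $L$-graph} is a graph in which every cycle has length $p$ or length at least $L$. A path is {\em taut} if it contains at most $h$ edges of each $p$-cycle.

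\begin{lemma}\label{LEM:taut}
Let $G$ be an $L$-graph with $L\ge 2p$.

(i) Distinct $p$-cycles of $G$ are edge-disjoint.

(ii) If $P$ is a taut $(u,v)$-path, then $d_G(u,v)\ge\min\{|P|,L-|P|\}$.
\end{lemma}
\begin{proof}
(i) The union of two $p$-cycles with a common edge has fewer than $2p$ edges and contains three internally disjoint paths with the same ends. Two of these paths form an even cycle of length less than $2p$, which is impossible.

(ii) Let $P'$ be any $(u,v)$-path, and decompose the symmetric difference of $E(P)$ and $E(P')$ into cycles. If one of them has length at least $L$, then $|P|+|P'|\ge L$. Otherwise each is a $p$-cycle with at most $h$ edges in $P$ and at least $h+1$ edges in $P'$, and so $|P'|\ge|P|$.
\end{proof}

Our construction is assembled from a special kind of the necklaces of \cite{HL}.

\begin{definition}
An {\bf $s$-chain} with ends $x_0,x_s$ is obtained from a path $x_0x_1\ldots x_s$ by replacing each edge $x_{i-1}x_i$ with a $p$-cycle $Q_i$, made of two $(x_{i-1},x_i)$-paths: a {\bf short arc} of length $h$ and a {\bf long arc} of length $h+1$. The short arcs form a path of length $sh$, called the {\bf spine}. The short arcs of the $Q_i$ with $i$ odd and the long arcs of the $Q_i$ with $i$ even form another path, called the {\bf front}.

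A $p$-chain has two kinds of {\bf hubs}. Its {\bf spine hubs} are the vertices of the spine at distances $0,p,2p,\ldots,hp$ from $x_0$. Its {\bf outer hubs} are $a_0,\ldots,a_{h+1}$, where $a_0=x_0$, $a_{h+1}=x_p$, and, for $1\le j\le h$, the vertex $a_j$ lies on the long arc of $Q_{2j}$ at distance $j$ from $x_{2j}$.
\end{definition}

Since $jp=2jh+j$, the spine hub at distance $jp$ from $x_0$ lies on the short arc of $Q_{2j+1}$. Thus all hubs lie on the front. Each $Q_i$ can be flipped independently, so a chain can be drawn with its front along either of its two sides.

\begin{lemma}\label{LEM:chain}
(i) The ends of a $(p-2)$-chain have different colors in every $C_p$-coloring.

(ii) If a $C_p$-coloring gives the ends of a $p$-chain the same color, then all hubs have that color.

(iii) For $0\le j\le h$, a $p$-chain contains a taut $(a_j,a_{j+1})$-path of length $p-1$.
\end{lemma}
\begin{proof}
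In a coloring $c$ of an $s$-chain, let $\varepsilon_i=\pm1$ be the change of color at each step around $Q_i$, in the direction in which the short arc leads from $x_{i-1}$ to $x_i$. Then $c(x_s)-c(x_0)=h\sum_i\varepsilon_i$. For $s=p-2$, the sum $\sum_i\varepsilon_i$ is odd and less than $p$ in absolute value. This gives (i).

For (ii), all $\varepsilon_i$ must be equal, and we may assume that $c(x_0)=0$ and $\varepsilon_i=1$. Each vertex of the spine is then colored with its distance from $x_0$, so the spine hubs have color $0$. Also $c(a_j)=2jh+j=jp=0$ in $\Z_p$ for $1\le j\le h$.

For (iii), take $j$ edges of the long arc of $Q_{2j}$, the short arc of $Q_{2j+1}$, and $h-j$ edges of the long arc of $Q_{2j+2}$. The first part is empty when $j=0$, and the last is empty when $j=h$.
\end{proof}

The spine hubs cut a $p$-chain into $h$ steps of length $p$, whereas the outer hubs cut it into $h+1$ steps of length $p-1$. We use this extra step repeatedly to spread one color over an arbitrarily long face.

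\begin{lemma}\label{LEM:gadget}
Let $L=p^2-p-1=2ph-1$. There is a plane $L$-graph $\Gamma$ with two vertices $x,y$ on its outer face such that $d_\Gamma(x,y)\ge ph$ and no $C_p$-coloring of $\Gamma$ gives $x$ and $y$ the same color.
\end{lemma}
\begin{proof}
We build $\Gamma$ in stages, keeping one bounded face {\em active}. Start with two $p$-chains from $x$ to $y$, drawn so that their fronts bound the active face. This is an $L$-graph. A vertex is {\em marked} if it is a hub of one of the $p$-chains drawn so far.

Suppose that two marked vertices $u,v$ on the boundary of the active face are joined by a taut path of length $ph-1$ or $ph$. To {\em bridge} $u$ and $v$ is to draw a new $p$-chain from $u$ to $v$ inside the active face. Apart from the interiors of the new $p$-cycles, this divides the face in two. One part is declared active, the other is {\em cut off}, and the chain is drawn with its front on the active part. By Lemma \ref{LEM:taut}(ii), the distance between $u$ and $v$ was at least $ph-1$. A new cycle other than the $p$-cycles of the chain passes through the whole chain, so it has length at least $2ph-1$. Hence bridging produces a plane $L$-graph again.

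A {\em $k$-ring} is a cycle of length $kp$ formed by edges of spines, together with $k$ marked vertices that divide it into paths of length $p$ and appear in the same cyclic order on the boundary of the active face. Every path contained in a ring is taut. The two initial spines form a $2h$-ring.

\begin{claim}\label{CL:ring}
From a $k$-ring with $k\ge2h$, one can obtain a $(k+1)$-ring by bridging.
\end{claim}
\noindent{\em Proof of Claim \ref{CL:ring}.}
Let $u_0,\ldots,u_{k-1}$ be the $k$ marked vertices of the ring, with indices modulo $k$. Bridge $u_h$ and $u_0$ with a chain $A$, cutting off $u_1,\ldots,u_{h-1}$. Let $a_0=u_h,a_1,\ldots,a_{h+1}=u_0$ be the outer hubs of $A$. Next bridge $a_0$ and $b_0=u_{2h}$ with a chain $B_0$, cutting off $u_{h+1},\ldots,u_{2h-1}$.

For $i=1,\ldots,h+1$ in turn, proceed as follows. At this point the boundary of the active face runs along the front of $A$ from $a_{h+1}$ to $a_{i-1}$, and then along the front of $B_{i-1}$ from $a_{i-1}$ to $b_{i-1}$. Let $b_i$ be the spine hub of $B_{i-1}$ at distance $p$ from $b_{i-1}$ along the spine. It is not an end of $B_{i-1}$, since $h\ge2$. The $(a_i,a_{i-1})$-path of Lemma \ref{LEM:chain}(iii), followed by the spine of $B_{i-1}$ from $a_{i-1}$ to $b_i$, is a taut path of length
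$$(p-1)+(ph-p)=ph-1.$$
Bridge $a_i$ and $b_i$ with a chain $B_i$, cutting off the part that contains $a_{i-1}$.

Now follow the spine of $B_{h+1}$ from $u_0$ to $b_{h+1}$, then the spine of $B_{i-1}$ from $b_i$ to $b_{i-1}$ for $i=h+1,\ldots,1$, and then the old ring from $u_{2h}$ to $u_k=u_0$. This cycle consists of $h+(h+1)+(k-2h)=k+1$ paths of length $p$. Their ends are marked and lie in this order on the active face. \q

By Claim \ref{CL:ring}, we can reach a $ph$-ring, with marked vertices $u_0,\ldots,u_{ph-1}$. For $0\le i<p$, bridge $u_{ih}$ and $u_{(i+1)h}$, cutting off the marked vertices between them. Let $w_i$ be the spine hub of this chain at distance $p$ from $u_{ih}$. Within its chain, $w_i$ is at distance at least $p$ from both ends, so the vertices $w_i$ are pairwise at distance at least $2p$. Finally, draw a $p$-cycle $z_0\ldots z_{p-1}z_0$ in the active face and join each $z_i$ to $w_i$ by a $(p-2)$-chain. The resulting plane graph is $\Gamma$.

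A cycle created in the last step is either one of the added $p$-cycles, or it passes through two of the $(p-2)$-chains and contains a path of the previous graph between two of the $w_i$. In the second case its length is at least $2(p-2)h+2p>L$. So $\Gamma$ is an $L$-graph.

Given an $(x,y)$-path, consider the last step of the construction that supplied one of its edges. The path passes through a whole $p$-chain or through two whole $(p-2)$-chains added in that step. So its length is at least $\min\{ph,2(p-2)h\}=ph$.

Suppose that $c$ is a $C_p$-coloring of $\Gamma$ with $c(x)=c(y)$. Each $p$-chain was attached at vertices that were already marked, so all marked vertices have color $c(x)$ by Lemma \ref{LEM:chain}(ii) and induction. By Lemma \ref{LEM:chain}(i), no $z_i$ has this color. But every color appears on a $p$-cycle, a contradiction.
\end{proof}

We now place copies of $\Gamma$ on the spokes of a wheel. Spokes that forbid equal colors already appear in an example of DeVos (see \cite{BKKW}), which underlies the lower bound in \cite{HL}.

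\begin{proposition}\label{PROP:lower}
For every prime $p\ge5$, we have $f(p)\ge p^2-p-1$.
\end{proposition}
\begin{proof}
Take a $p$-cycle $C$ and a new vertex $v$. For each $u\in V(C)$, add a copy of $\Gamma$ with $x=v$ and $y=u$. The resulting graph is planar. It has no $C_p$-coloring, since the color of $v$ cannot appear on $C$. A cycle other than $C$ that is not contained in one copy of $\Gamma$ passes through two copies, so it has length at least $2ph$. Hence the graph has girth $p$ and no cycle length in $\{p+1,\ldots,p^2-p-2\}$.
\end{proof}

\section{The weighted orientations for prime $p$}\label{sect3}
In this section $p$ is any odd prime. Theorem \ref{THM:orient} will follow once we know that a certain coefficient in a product of linear forms is nonzero modulo $p$. Each spanning tree gives a differential form with the right coefficient. Subsection \ref{sub:glue} provides a lemma for gluing such forms, and Subsection \ref{sub:orient} applies it.

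\subsection{Gluing differential forms}\label{sub:glue}
Let $V$ be a finite-dimensional vector space over $\Z_p$, and let $\Omega(V)=\operatorname{Sym}(V)\otimes\bigwedge V$ be the algebra of polynomial differential forms, with exterior derivative $\dd$. For any basis $z_1,\ldots,z_r$ of $V$, the {\em monomials} $z_1^{n_1}\cdots z_r^{n_r}\,\dd z_{i_1}\wedge\cdots\wedge\dd z_{i_k}$ with $i_1<\cdots<i_k$ form a basis of $\Omega(V)$.

Let $(\ell_e)_{e\in E}$ be a finite family in $V$, where repetitions and zero vectors are allowed. For $S\subseteq E$, let $V_S$ be the span of $\{\ell_e:e\in S\}$, and let $J_S$ be the ideal of $\Omega(V)$ generated by all $\ell_e$ and $\dd\ell_e$ with $e\in S$. We write $e$ for $\{e\}$ and $S+e$ for $S\cup\{e\}$. A form {\em satisfies} $S$ if it lies in $J_S^{|S|}$. Every form satisfies $\emptyset$, and if $\alpha$ satisfies $S$, then so does $\dd\alpha$.

Suppose that the chosen basis of $V$ contains a basis of $V_S$. For a monomial $\mu$, let $\ord_S\mu$ be the number of its factors $z_i$ and $\dd z_i$ with $z_i\in V_S$, counted with multiplicity. The forms satisfying $S$ are then spanned by the monomials with $\ord_S\mu\ge|S|$.

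Let $\Pi_E\subseteq\mathbb R^E$ be the permutohedron, that is, the Minkowski sum of all segments joining two standard basis vectors. It is a point if $|E|\le1$. We call its nonempty faces {\em cells} and use their standard description (see \cite{Ziegler}). Cells correspond to {\em flags}
$$\emptyset=S_0\subsetneq S_1\subsetneq\cdots\subsetneq S_s=E.$$
The cell of this flag is a translate of $\prod_j\Pi_{S_j\setminus S_{j-1}}$ and has dimension $|E|-s$. A cell $\sigma'$ is contained in $\sigma$ exactly when the flag of $\sigma'$ includes all sets in the flag of $\sigma$.

Orient all cells. Suppose that $M$ assigns to each cell a subspace of $\Omega(V)$, with $M(\sigma')\subseteq M(\sigma)$ whenever $\sigma'\subseteq\sigma$. Let $C^k(\Pi_E,M)$ consist of the cellular $k$-cochains $\alpha$ with $\alpha(\sigma)\in M(\sigma)$ for all $k$-cells $\sigma$. With the usual coboundary $\delta$, these spaces form a complex, whose cohomology is denoted by $H^k(\Pi_E,M)$. A $0$-cocycle is constant, so $H^0(\Pi_E,M)=\bigcap_\sigma M(\sigma)$. We are interested in
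$$M_E(\sigma)=\{\alpha\in\Omega(V):\alpha\text{ satisfies every set in the flag of }\sigma\}.$$

The next lemma is a polynomial counterpart of the vanishing theorem for logarithmic forms of Esnault, Schechtman and Viehweg \cite{ESV}, which Liu \cite{Liu} extended to all characteristics. The proof is by deletion and contraction, as in the related work of Eur \cite{Eur}. The formula for $H^0$ parallels one of Conca and Herzog \cite{CH} for products of linear ideals.

\begin{lemma}\label{LEM:glue}
We have $H^0(\Pi_E,M_E)=\prod_{e\in E}J_e$, and $H^k(\Pi_E,M_E)=0$ for all $k\ge1$.
\end{lemma}
\begin{proof}
We use induction on $|E|$, the case $E=\emptyset$ being trivial. Fix $e\in E$ and put $E'=E\setminus\{e\}$. For a cell $\tau$ of $\Pi_{E'}$ with flag $S_0,\ldots,S_s$, let $N(\tau)$ be the space of forms satisfying all the sets $S_j$ and $S_j+e$.

When working with a fixed $\tau$, we use a basis of $V$ that contains a basis of each $V_{S_j}$, and also contains $\ell_e$ if $\ell_e\ne0$. Such a basis exists because the spaces $V_{S_j}$ are nested. For each monomial $\mu$,
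\begin{equation}\label{EQ:ord}
\ord_{S_j+e}\mu=
\begin{cases}
\ord_{S_j}\mu&\text{if }\ell_e\in V_{S_j},\\
\ord_{S_j}\mu+\ord_e\mu&\text{if }\ell_e\notin V_{S_j}.
\end{cases}
\end{equation}

\begin{claim}\label{CL:push}
$H^k(\Pi_E,M_E)\cong H^k(\Pi_{E'},N)$ for all $k$, and for $k=0$ these spaces are equal.
\end{claim}
\noindent{\em Proof of Claim \ref{CL:push}.}
A cell of $\Pi_E$ {\em lies over} $\tau$ if deleting $e$ from the sets in its flag gives the flag of $\tau$. The cells over $\tau$, with their flags, are
\begin{align*}
\sigma_j&:\quad S_0,\ldots,S_j,\ S_j+e,\ldots,S_s+e&&(0\le j\le s),\\
\rho_j&:\quad S_0,\ldots,S_{j-1},\ S_j+e,\ldots,S_s+e&&(1\le j\le s).
\end{align*}
Each $\sigma_j$ is a translate of $\tau$, and we orient it as $\tau$. Its facets are cells of type $\sigma$ over the facets of $\tau$. The cell $\rho_j$ has $\sigma_{j-1}$ and $\sigma_j$ as opposite parallel facets, and we orient it so that they occur in its boundary as $\sigma_j-\sigma_{j-1}$. Its other facets are cells of type $\rho$ over facets of $\tau$. Therefore the rule
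$$(\pi\alpha)(\sigma_j)=\alpha(\tau),\qquad(\pi\alpha)(\rho_j)=0$$
defines a map of complexes $\pi:C^\bullet(\Pi_{E'},N)\to C^\bullet(\Pi_E,M_E)$.

Filter both complexes by the dimension of $\tau$. The filtrations are finite, so it is enough to show that $\pi$ induces isomorphisms on the cohomology of the successive quotients. This means that, for each $\tau$, the map
\begin{equation}\label{EQ:fiber}
\bigoplus_{j=0}^sM_E(\sigma_j)\longrightarrow\bigoplus_{j=1}^sM_E(\rho_j),\qquad(\alpha_j)\longmapsto(\alpha_j-\alpha_{j-1}),
\end{equation}
is onto and has the diagonal copy of $N(\tau)$ as its kernel. The statement about the kernel is immediate.

All spaces in (\ref{EQ:fiber}) are spanned by monomials, so we check surjectivity for one monomial $\mu$ at a time. We may assume that $\mu\in M_E(\rho_j)$ for some $j$. Let $a$ be the largest index such that $\mu$ satisfies $S_0,\ldots,S_a$, and let $b$ be the smallest index such that $\mu$ satisfies $S_b+e,\ldots,S_s+e$. Then
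$$\mu\in M_E(\sigma_j)\iff b\le j\le a,\qquad \mu\in M_E(\rho_j)\iff b\le j\le a+1.$$
In particular $b\le a+1$. Fix $j$ with $\mu\in M_E(\rho_j)$, and consider the element with entry $\mu$ at $\rho_j$ and $0$ elsewhere. If $b=0$, a preimage has entries $-\mu$ at $\sigma_0,\ldots,\sigma_{j-1}$ and $0$ elsewhere. If $a=s$, a preimage has entries $\mu$ at $\sigma_j,\ldots,\sigma_s$ and $0$ elsewhere.

It remains to exclude the case $b\ge1$ and $a<s$. Here $\mu$ satisfies $S_{a+1}+e$ but not $S_{a+1}$. By (\ref{EQ:ord}), $\ell_e\notin V_{S_{a+1}}$ and $\ord_e\mu\ge1$. As $b-1\le a$, we have $\ell_e\notin V_{S_{b-1}}$, and $\mu$ satisfies $S_{b-1}$. By (\ref{EQ:ord}) again, $\mu$ satisfies $S_{b-1}+e$, contrary to the choice of $b$. \q

Since $S_0+e=\{e\}$, we have $N(\tau)\subseteq J_e$. If $\ell_e=0$, then $J_e=0$ and the lemma follows from Claim \ref{CL:push}. So assume that $z=\ell_e\ne0$.

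Let $\overline V=V/\langle z\rangle$, let $\alpha\mapsto\overline\alpha$ be the natural map $\Omega(V)\to\Omega(\overline V)$, and define $\overline M_{E'}$ from the family $(\overline{\ell}_{e'})_{e'\in E'}$ in $\overline V$. The formula $R(z\alpha+\dd z\wedge\gamma)=\overline\gamma$ gives a well-defined linear map $R:J_e\to\Omega(\overline V)$, with kernel $z\,\Omega(V)$. It does not depend on $\tau$.

\begin{claim}\label{CL:exact}
For each $\tau$, the sequence $0\to M_{E'}(\tau)\xrightarrow{\ z\ }N(\tau)\xrightarrow{\ R\ }\overline M_{E'}(\tau)\to0$ is exact.
\end{claim}
\noindent{\em Proof of Claim \ref{CL:exact}.}
Up to sign, a monomial $\mu\in J_e$ is either $z\mu'$ for a monomial $\mu'$, or $\dd z\wedge\mu'$ for a monomial $\mu'$ containing neither $z$ nor $\dd z$. If $z\in V_{S_j}$, then $\ord_{S_j+e}\mu=\ord_{S_j}\mu=\ord_{S_j}\mu'+1$. If $z\notin V_{S_j}$, then $\ord_{S_j+e}\mu>\ord_{S_j}\mu=\ord_{S_j}\mu'$. In either case, $\mu$ satisfies both $S_j$ and $S_j+e$ exactly when $\mu'$ satisfies $S_j$. Thus $\mu\in N(\tau)$ if and only if $\mu'\in M_{E'}(\tau)$. When $\mu'$ contains neither $z$ nor $\dd z$, its orders equal those of $\overline{\mu'}$, so this is also equivalent to $\overline{\mu'}\in\overline M_{E'}(\tau)$. \q

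Apply the induction hypothesis to $M_{E'}$ and $\overline M_{E'}$. The long exact sequence of cohomology gives $H^k(\Pi_{E'},N)=0$ for $k\ge1$. With $I=\prod_{e'\in E'}J_{e'}$, it also gives the exact sequence
$$0\to I\xrightarrow{\ z\ }H^0(\Pi_{E'},N)\xrightarrow{\ R\ }\overline I\to0.$$
Every form in $J_eI$ satisfies all subsets of $E$, so $J_eI$ lies in the middle term. It contains $zI$, and $R$ maps it onto $\overline I$. Hence it equals the middle term, and Claim \ref{CL:push} completes the proof.
\end{proof}

\subsection{The proof of Theorem \ref{THM:orient}}\label{sub:orient}
\begin{proof}
Let the vertices be $0,1,\ldots,r$, where we may assume $1\le r<p$. Edges outside the $p$ trees can be oriented arbitrarily and absorbed into $\beta$. So assume that the edge set $E$ is the disjoint union of the trees, and hence $|E|=pr$. Fix a reference orientation. Take variables $y_1,\ldots,y_r$, put $y_0=0$, and let $\ell_e=y_u-y_v$ for an edge $e$ from $u$ to $v$. We shall apply Lemma \ref{LEM:glue} to these linear forms reduced modulo $p$, but we first work over $\mathbb Q$.

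For a spanning tree $T$, the forms $\ell_e$ with $e\in T$ are a basis of $\Lambda=\Z y_1+\cdots+\Z y_r$. Define a $\Z$-linear map $\varphi_T:\Lambda\to\Z[y_1,\ldots,y_r]$ by
$$\varphi_T(\ell_e)=\ell_e^p\quad(e\in T).$$
Then $\varphi_T(\ell)\equiv\ell^p\pmod p$ for all $\ell\in\Lambda$.

For each cell $\sigma$ of $\Pi_E$, choose greedily a spanning tree $T_\sigma$ such that $T_\sigma\cap S$ is a maximal forest in $S$ for every $S$ in the flag of $\sigma$. For $t\in\Pi_E$, define $\Phi_t$ to be $\varphi_{T_\sigma}$ at the barycenter of $\sigma$, and extend it affinely over each simplex of the barycentric subdivision. Write $\Phi_t(y_i)=y_i^p+p\,g_i(t,y)$. On each simplex, $g_i$ is a polynomial with integer coefficients in $y$ and the barycentric coordinates, of degree at most one in the latter.

With $\dd$ acting on both $t$ and $y$, consider the closed form
\begin{equation}\label{EQ:Theta}
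\Theta=p^{-r}\bigwedge_{i=1}^r\dd\,\Phi_t(y_i)=\bigwedge_{i=1}^r\big(y_i^{p-1}\dd y_i+\dd g_i\big).
\end{equation}
For a $k$-cell $\sigma$, put $\alpha_k(\sigma)=\int_\sigma\Theta$. That is, take the terms of $\Theta$ with exactly $k$ differentials in $t$, write those differentials first, and integrate over the $k$-simplices subdividing $\sigma$. The result is a polynomial $(r-k)$-form in $y$, and $\alpha_k=0$ for $k>r$. The restrictions of $\Theta$ to a common face of two simplices agree, so Stokes' theorem gives
\begin{equation}\label{EQ:Stokes}
\delta\alpha_k=(-1)^k\,\dd\alpha_{k+1}\qquad(k\ge0).
\end{equation}

\begin{claim}\label{CL:integral}
The coefficients of $\alpha_k(\sigma)$ are rational numbers with denominators prime to $p$, and the reduction of $\alpha_k(\sigma)$ modulo $p$ lies in $M_E(\sigma)$.
\end{claim}
\noindent{\em Proof of Claim \ref{CL:integral}.}
Parametrize a $k$-simplex by $k$ of its barycentric coordinates $t_1,\ldots,t_k$. Each term of each factor on the right of (\ref{EQ:Theta}) has total degree at most one in the $t_j$ and $\dd t_j$. So the coefficient of $\dd t_1\wedge\cdots\wedge\dd t_k$ in $\Theta$ has integer coefficients and degree at most $r-k$ in $t$. The integral of $t_1^{n_1}\cdots t_k^{n_k}$ over the simplex is
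$$\frac{n_1!\cdots n_k!}{(k+n_1+\cdots+n_k)!},$$
and $k+n_1+\cdots+n_k\le r<p$. This proves the first assertion.

Let $S$ be in the flag of $\sigma$, and let $s$ be the size of a maximal forest in $S$. Since $E$ is a union of $p$ trees, $|S|\le ps$. List the forms $\ell_e$ with $e\in T_\sigma$ as $z_1,\ldots,z_r$, starting with the $s$ forms that come from $S$. For every cell $\sigma'\subseteq\sigma$, the set $T_{\sigma'}\cap S$ is also a maximal forest in $S$, so its forms are a basis of the lattice $\Z z_1+\cdots+\Z z_s$. Hence, for $i\le s$, the polynomial $\varphi_{T_{\sigma'}}(z_i)$ is homogeneous of degree $p$ in $z_1,\ldots,z_s$ alone. The same then holds for $\Phi_t(z_i)$ for all $t\in\sigma$.

The change of basis from $y$ to $z$ lies in $GL_r(\Z)$, so $\Theta=\pm p^{-r}\bigwedge_i\dd\,\Phi_t(z_i)$. Thus every monomial of $\alpha_k(\sigma)$ in the basis $z$ has at least $ps\ge|S|$ factors $z_i$ or $\dd z_i$ with $i\le s$. This remains true modulo $p$, where $z_1,\ldots,z_s$ is a basis of $V_S$. So the reduction satisfies $S$. \q

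From now on we work modulo $p$, so that $\alpha_k\in C^k(\Pi_E,M_E)$.

\begin{claim}\label{CL:coeff}
There is a set $T\subseteq E$ of size $r$ such that the coefficient of $(y_1\cdots y_r)^{p-1}$ in $\prod_{e\notin T}\ell_e$ is nonzero in $\Z_p$.
\end{claim}
\noindent{\em Proof of Claim \ref{CL:coeff}.}
For $k=r,r-1,\ldots,0$, we find $\gamma_k\in C^k(\Pi_E,M_E)$ such that $\alpha_k-(-1)^k\dd\gamma_k$ is a cocycle. By (\ref{EQ:Stokes}), we may take $\gamma_r=0$. Given $\gamma_{k+1}$, Lemma \ref{LEM:glue} provides $\gamma_k$ with $\delta\gamma_k=\alpha_{k+1}-(-1)^{k+1}\dd\gamma_{k+1}$. Then $\delta\dd\gamma_k=\dd\delta\gamma_k=\dd\alpha_{k+1}$, and (\ref{EQ:Stokes}) shows that $\gamma_k$ is as required.

By Lemma \ref{LEM:glue}, the $0$-cocycle $\alpha_0-\dd\gamma_0$ is a single form $\omega\in\prod_{e\in E}J_e$. Evaluate it at a vertex of $\Pi_E$ and expand (\ref{EQ:Theta}). As each $y_i^{p-1}\dd y_i$ is closed, $\omega$ differs by an exact form from
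$$\mu_0=(y_1\cdots y_r)^{p-1}\,\dd y_1\wedge\cdots\wedge\dd y_r.$$
The monomial $\mu_0$ does not occur in an exact form, because the derivative of $y_i^p$ is zero. So it has coefficient $1$ in $\omega$.

The ideal $\prod_eJ_e$ is generated by the forms $\prod_{e\notin T}\ell_e\,\bigwedge_{e\in T}\dd\ell_e$ with $T\subseteq E$. If each $y_i$ and each $\dd y_i$ is given degree one, these generators and $\mu_0$ all have degree $pr$. Therefore $\mu_0$ occurs in one of the generators, and the corresponding set $T$ has the stated properties. \q

The last step is the group algebra form of the permanent criterion of Alon, Linial and Meshulam \cite{ALM}. Let $w$ be a nowhere-zero weight function, and let $v_e\in\Z_p^r$ be the coefficient vector of $w(e)\ell_e$. In the ring $\Z_p[y_1,\ldots,y_r]/(y_1^p,\ldots,y_r^p)$, the elements $[v]=\prod_i(1+y_i)^{v_i}$ with $v\in\Z_p^r$ form a basis, and $[v][v']=[v+v']$. Moreover, $[v_e]-1$ equals $w(e)\ell_e$ plus terms of higher degree. The only nonzero monomial of degree at least $(p-1)r$ in this ring is $(y_1\cdots y_r)^{p-1}$. By Claim \ref{CL:coeff} and the identity $y^{p-1}=\sum_{j=0}^{p-1}(1+y)^j$, we get
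$$\prod_{e\notin T}([v_e]-1)=\lambda\,(y_1\cdots y_r)^{p-1}=\lambda\sum_{v\in\Z_p^r}[v]$$
for some $\lambda\ne0$. Expanding the left side shows that every vector of $\Z_p^r$ equals $\sum_{e\in A}v_e$ for some $A\subseteq E$.

Reversing the edges of $A$ changes the net outflows at the vertices $1,\ldots,r$ by $-2\sum_{e\in A}v_e$. Since $p$ is odd, we can make these outflows agree with $\beta$. They then agree at vertex $0$ too, because both the outflows and the values of $\beta$ sum to zero.
\end{proof}

\section{The upper bound on $f(p)$}\label{sect4}
In Subsection \ref{sub:sparse} we bound the density of planar multigraphs that contain no subgraph covered by Theorem \ref{THM:orient}. In Subsection \ref{sub:main} we obtain such a multigraph from the dual of a minimal counterexample and show that it is too dense. Contracting reducible subgraphs and counting the edges between the parts of a partition is a familiar method for circular flows; see Cranston and Li \cite{CL}.

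\subsection{Reducible subgraphs in planar multigraphs}\label{sub:sparse}
Call a multigraph {\em sparse} if each vertex set $X$ with $2\le|X|\le p$ spans at most $p(|X|-1)-1$ edges. We use two classical results.

\begin{theorem}[Nash-Williams \cite{NW}]\label{THM:NW}
If every nonempty vertex set $X$ of a multigraph spans at most $k(|X|-1)$ edges, then its edge set is a union of $k$ forests.
\end{theorem}

\begin{theorem}[Alon, Seymour and Thomas \cite{AST}]\label{THM:sep}
The vertex set of a planar graph on $n$ vertices has a partition $(A,B,C)$ with $|A|,|B|\le\frac23n$ and $|C|\le\frac32\sqrt{2n}$ such that no edge joins $A$ to $B$.
\end{theorem}

\begin{lemma}\label{LEM:reducible}
A multigraph that is not sparse has a weighted $\Z_p$-connected subgraph with at least two vertices.
\end{lemma}
\begin{proof}
Choose a smallest set $X$ with $2\le|X|\le p$ that spans at least $p(|X|-1)$ edges, and keep exactly that many of them. By minimality and Theorem \ref{THM:NW}, they form $p$ forests. Counting edges shows that these are edge-disjoint spanning trees of $X$. Now apply Theorem \ref{THM:orient}.
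\end{proof}

The second part of the next lemma uses the standard separator recursion, as in Frederickson \cite{Fred}.

\begin{lemma}\label{LEM:density}
Let $D$ be a sparse planar multigraph with $n\ge1$ vertices and $m$ edges.

(i) We have $m\le(\frac32p+1)n$.

(ii) If $p\ge900$, then $m\le(p+14\sqrt p)n$.
\end{lemma}
\begin{proof}
If $n\le p$, then $m\le pn$ and both statements hold.

(i) Let $n>p$. Extend the underlying simple graph of $D$ to a simple plane triangulation, giving the new edges multiplicity zero. Let $v$ have degree $k$ in the triangulation. Let $s_v$ be the total multiplicity of the edges at $v$, and let $c_v$ be that of the $k$-cycle formed by the neighbors of $v$ in their cyclic order. We show that
\begin{equation}\label{EQ:wheel}
(p-1)s_v+(p-2)c_v\le k(p^2-p-1).
\end{equation}
If $k\le p-1$, then $s_v+c_v\le pk-1$, and $(p-1)(pk-1)\le k(p^2-p-1)$. If $k\ge p$, consider the $k$ sets consisting of $v$ and $p-1$ consecutive neighbors. Each spans at most $p^2-p-1$ edges. Each edge at $v$ lies in $p-1$ of them, and each edge of the cycle lies in $p-2$ of them. This proves (\ref{EQ:wheel}).

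We have $\sum_vs_v=\sum_vc_v=2m$, and the degrees in the triangulation sum to less than $6n$. Hence
$$(4p-6)m\le6(p^2-p-1)n\le(4p-6)\Big(\frac32p+1\Big)n.$$

(ii) We prove by induction on $n$ that
\begin{equation}\label{EQ:rec}
m\le(p+14\sqrt p)n-8p\sqrt n\qquad\text{whenever }n\ge p/3.
\end{equation}
For $p/3\le n\le p$, this follows from $m\le pn$ and $14>8\sqrt3$. For $n>p$, take $(A,B,C)$ as in Theorem \ref{THM:sep}, and put $n_1=|A\cup C|$ and $n_2=|B\cup C|$. As $n>900$, we have $n/3\le n_i<n$. Also $n\le n_1+n_2\le n+\frac32\sqrt{2n}$. By concavity,
$$\sqrt{n_1}+\sqrt{n_2}\ge\sqrt{n/3}+\sqrt{2n/3}\ge1.39\sqrt n.$$
Every edge lies within $A\cup C$ or within $B\cup C$, so the induction hypothesis gives
$$m\le(p+14\sqrt p)n-8p\sqrt n+\Big(\frac{3\sqrt2}{2}(p+14\sqrt p)-3.12\,p\Big)\sqrt n.$$
Since $p+14\sqrt p\le\frac{22}{15}p$ and $\frac{3\sqrt2}{2}\cdot\frac{22}{15}<3.12$, this proves (\ref{EQ:rec}).
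\end{proof}

\subsection{The proof of Theorem \ref{THM:main}}\label{sub:main}
The lower bound is Proposition \ref{PROP:lower}. The upper bound follows from the next statement, applied with the smallest permitted integer $L$.

\begin{theorem}\label{THM:upper}
Let $L>\min\{\frac32(p^2+p),\ p^2+15p^{3/2}\}$. Then every planar $L$-graph is $C_p$-colorable.
\end{theorem}
\begin{proof}
Let $G$ be a counterexample with $|V(G)|+|E(G)|$ as small as possible, and fix a plane embedding of it. The first reduction is as in \cite{HL}.

\begin{claim}\label{CL:basic}
$G$ is $2$-connected, and each $p$-cycle bounds exactly one face.
\end{claim}
\noindent{\em Proof of Claim \ref{CL:basic}.}
Colorings of the blocks of a graph can be shifted to agree at the cut vertices, so $G$ is $2$-connected. Suppose that a $p$-cycle $K$ has edges of $G$ both inside and outside it. By minimality, we can color $K$ together with its interior, and $K$ together with its exterior. After applying an automorphism of $C_p$, the two colorings agree on $K$, a contradiction. Finally, $G$ is not itself a $p$-cycle, so $K$ cannot bound two faces. \q

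Call a face {\em small} if it is bounded by a $p$-cycle and {\em large} otherwise, and let $\mathcal F$ be the set of large faces. A {\em piece} is a $p$-cycle or an edge lying on no $p$-cycle. By Lemma \ref{LEM:taut}(i), the pieces partition $E(G)$, and each edge of a $p$-cycle separates a small face from a large one. A piece {\em meets} a large face if one of its edges lies on the boundary of that face.

Orient each piece, making the $p$-cycles directed cycles. For a piece $K$ and a face $F\in\mathcal F$, let $a_K(F)\in\Z_p$ be the number of edges of $K$ with $F$ on their left minus the number with $F$ on their right. The coordinates of the vector $a_K\in\Z_p^{\mathcal F}$ sum to zero.

\begin{claim}\label{CL:signs}
There are no signs $\varepsilon_K=\pm1$ with $\sum_K\varepsilon_Ka_K=0$.
\end{claim}
\noindent{\em Proof of Claim \ref{CL:signs}.}
Suppose that there are, and reverse the pieces with $\varepsilon_K=-1$. Around every face, small or large, the numbers of forward and backward edges are now congruent modulo $p$. Summing over the enclosed faces shows that the same holds around every cycle. So there is a mapping $c:V(G)\to\Z_p$ that increases by $1$ along each directed edge. This is a $C_p$-coloring of $G$, a contradiction. \q

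For $X\subseteq\mathcal F$, let $\mathcal K(X)$ be the set of pieces meeting no large face outside $X$. Call a nonempty set $X$ {\em flexible} if every zero-sum vector supported on $X$ equals $\sum_{K\in\mathcal K(X)}\varepsilon_Ka_K$ for some signs $\varepsilon_K$. Singletons are flexible. Choose a partition $\mathcal P$ of $\mathcal F$ into flexible sets for which the number $n$ of parts is least. By Claim \ref{CL:signs}, $n\ge2$.

Let $D$ be the multigraph on $\mathcal P$ that has one edge $XY$ for each piece meeting exactly the two parts $X$ and $Y$. Let $m=|E(D)|$, and let $m'$ be the number of pieces meeting at least three parts.

\begin{claim}\label{CL:planar}
$D$ is planar, and $m'<2n$.
\end{claim}
\noindent{\em Proof of Claim \ref{CL:planar}.}
Let $B$ be the bipartite graph joining each piece to the large faces it meets. It is planar: it arises from the dual of $G$ by subdividing the edges between large faces and discarding parallel edges. For $X\in\mathcal P$, the subgraph of $B$ induced by $X\cup\mathcal K(X)$ is connected. Otherwise every signed sum over $\mathcal K(X)$ would have zero sum on a fixed nonempty proper subset of $X$, contrary to flexibility.

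Contract each of these subgraphs to a vertex and discard parallel edges. The result is a planar bipartite graph between $\mathcal P$ and the remaining pieces. Its pieces of degree two give a subdivision of $D$. If $m'>0$, then its pieces of degree at least three, together with $\mathcal P$, induce a simple planar bipartite graph with $n+m'$ vertices and at least $3m'$ edges. Euler's formula gives $3m'\le2(n+m')-4$. \q

\begin{claim}\label{CL:sparse}
$D$ is sparse.
\end{claim}
\noindent{\em Proof of Claim \ref{CL:sparse}.}
If not, Lemma \ref{LEM:reducible} gives a weighted $\Z_p$-connected subgraph $H$ of $D$, with vertices $X_1,\ldots,X_k$ and $k\ge2$. Let the piece $K$ be an edge $X_iX_j$ of $H$. Between $1$ and $p-1$ edges of $K$ lie on faces of $X_i$, and they all contribute to $a_K$ with the same sign there. So the sum of $a_K$ over $X_i$ is some $w(K)\ne0$, and its sum over $X_j$ is $-w(K)$. Choosing the sign of $K$ thus amounts to orienting an edge of weight $w(K)$.

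Let $X=X_1\cup\cdots\cup X_k$, and let $b$ be a zero-sum vector supported on $X$. Give the sign $+1$ to the pieces of $\mathcal K(X)$ that belong neither to $E(H)$ nor to any $\mathcal K(X_i)$, and subtract their vectors from $b$. Since $H$ is weighted $\Z_p$-connected, we can sign the pieces in $E(H)$ so that, after their signed vectors are subtracted too, the remaining vector sums to zero on each $X_i$. As each $X_i$ is flexible, this remainder is a signed sum over $\bigcup_i\mathcal K(X_i)$. Hence $X$ is flexible, contrary to the choice of $\mathcal P$. \q

\begin{claim}\label{CL:count}
$Ln\le(p-1)m+pm'$.
\end{claim}
\noindent{\em Proof of Claim \ref{CL:count}.}
For $X\in\mathcal P$, let $X^+$ consist of the faces in $X$ and the small faces having more than $h$ edges on faces of $X$. Let $Z_X$ be the boundary of $X^+$, that is, the set of edges with a face of $X^+$ on exactly one side. Then $Z_X$ decomposes into cycles. If they were all $p$-cycles, $Z_X$ would also be the boundary of a set of small faces. Two sets of faces with the same boundary are equal or complementary, while both $X^+$ and its complement contain a large face. So one of the cycles is not a $p$-cycle, and $|Z_X|\ge L$.

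A $p$-cycle with $j$ edges on faces of $X$ contributes $\min\{j,p-j\}$ edges to $Z_X$. Its contribution to $\sum_X|Z_X|$ is therefore $0$ if it meets one part, at most $2h=p-1$ if it meets two parts, and at most $p$ in any case. A piece that is a single edge contributes $0$ if it meets one part, and $2\le p-1$ if it meets two. \q

Claims \ref{CL:planar} and \ref{CL:count} give
\begin{equation}\label{EQ:final}
L<(p-1)\frac mn+2p.
\end{equation}
By Claims \ref{CL:planar} and \ref{CL:sparse}, Lemma \ref{LEM:density} applies to $D$. Part (i) yields
$$L<(p-1)\Big(\frac32p+1\Big)+2p<\frac32(p^2+p).$$
If $p\ge900$, part (ii) also yields $L<(p-1)(p+14\sqrt p)+2p<p^2+15p^{3/2}$. If $p<900$, then $p\le887$ since $p$ is prime. In this range $p+3\le30\sqrt p$, and so $\frac32(p^2+p)\le p^2+15p^{3/2}$. In both cases $L$ is smaller than the minimum in the statement, a contradiction.
\end{proof}

\section{Concluding Remarks}\label{sect5}
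Theorem \ref{THM:main} determines the leading term of $f(p)$, but not its exact value. The graphs of Proposition \ref{PROP:lower} depend on $p$-cycles with three or more attachments, so they do not give counterexamples to Conjecture \ref{CONJ:J}. They show only that it cannot be proved by way of Conjecture \ref{CONJ:HL}.

The bound on the number of vertices in Theorem \ref{THM:orient} is used only once, to keep the denominators in Claim \ref{CL:integral} prime to $p$.

\begin{question}
Is every planar multigraph with $p$ edge-disjoint spanning trees weighted $\Z_p$-connected?
\end{question}

A positive answer would follow from the conjecture of Alon, Linial and Meshulam. It would give $m<pn$ in (\ref{EQ:final}), and hence $f(p)\le p^2+p-1$. Our argument makes no use of the freedom in coloring the $p$-cycles that meet three or more parts, and these account for the term $2p$ in (\ref{EQ:final}). This suggests that the lower bound may be nearly exact.

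\begin{question}
Is $f(p)=p^2-p+O(1)$?
\end{question}

\end{document}
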